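# Non-uniqueness of the N=2 supersymmetric extension of Kähler σ-models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct bosonic twins with four supercharges for the σ-model on any Kähler manifold of complex dimension $n\ge2$, in 1+1, 2+1 and 3+1 dimensions. They are exactly supersymmetric, contain no higher-derivative terms, and are not field redefinitions of the standard model. In 2+1 and 3+1 dimensions we classify them, and find that the extension is unique precisely when $n=1$, as for the $O(3)$ model.

## 1. Introduction

Supersymmetry ties a nonlinear σ-model closely to the geometry of its target. Four supercharges require a Kähler metric, and the Kähler potential then supplies a supersymmetric action [1,2]. One might expect the bosonic action to fix the fermionic one, at least when higher derivatives are excluded.

With two supercharges this is false. Purely fermionic invariants can be added to a model to give *bosonic twins* [3], and Queiruga and Wereszczynski found a family of twins of the $O(3)$ model, labeled by a function and free of higher derivatives [4]. They also examined D-terms built from ordinary chiral superfields. They concluded that twins with four supercharges ($N=2$ in three dimensions, $N=1$ in four) need higher derivatives, even when there are several superfields.

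Our aim is to show that such twins do exist. They escape the argument of [4] because they deform the chirality constraint itself. We give their Lagrangian in closed form, prove that they are inequivalent, and show that in $d=3,4$ there are no others of the same derivative order.

The leading term of our deformation is a multi-fermion F-term of Beasley and Witten [5,6]. They studied these operators to first order, using the on-shell algebra of the undeformed model, and found the linear condition $\bar\partial\omega=0$. First order is not enough for a twin, since the completion could generate higher derivatives or change the bosonic action. Our nonlinear condition resembles the Maurer–Cartan equation of the topological B-model [7,8], where only a BRST charge has to be kept. The symplectic viewpoint is suggested by the role of potentials as generating functions in generalized Kähler geometry [9].

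Sec. 2 fixes conventions. Sec. 3 presents the twins and Sec. 4 proves their supersymmetry. Sec. 5 gives examples and discusses fermion zero-modes. Sec. 6 proves inequivalence, Sec. 7 contains the classification, and Sec. 8 is a summary.

## 2. The Kähler nonlinear σ-model

We use four-dimensional notation, with signature $(+,-,-,-)$ and
$$\{D_a,\bar D_{\dot a}\}=\partial_{a\dot a}=\sigma^\mu_{a\dot a}\partial_\mu,\qquad D^2=\tfrac12\epsilon^{ab}D_aD_b,\qquad \epsilon^{12}=\epsilon_{12}=1 .$$
Complex conjugation preserves the order of factors and exchanges $D$ with $\bar D$. Dropping $x^2$ gives $d=3$, and dropping $x^1,x^2$ gives $d=2$. The sign $\simeq$ means equality up to a total derivative.

The target $M$ has coordinates $\varphi^I=(\phi^i,\bar\phi^{\bar i})$ and Levi-Civita connection $\nabla$. A dot denotes the metric pairing of a $(1,0)$ and a $(0,1)$ vector, with the factors in the order written. We also set
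$$\Omega(u,v)=g_{i\bar j}(u^iv^{\bar j}-u^{\bar j}v^i),\qquad u*v=\epsilon^{ab}\epsilon^{\dot a\dot b}u_{a\dot a}\cdot v_{b\dot b},\qquad R(u,v)=u^Iv^J[\nabla_I,\nabla_J].$$
Note that $\overline{\Omega(u,v)}=-\Omega(\bar u,\bar v)$.

The fermions $\chi_a$ are of type $(1,0)$. Eliminating the auxiliary field from $D^2\bar D^2K$ gives the standard model
$$L_0=\tfrac12\partial\phi*\partial\bar\phi+\epsilon^{ab}\epsilon^{\dot a\dot b}\big(\nabla_{a\dot a}\chi_b+\tfrac14R(\chi_a,\bar\chi_{\dot a})\chi_b\big)\cdot\bar\chi_{\dot b}. \tag{2.1}$$
Its supersymmetry transformations begin with
$$\delta\phi=\zeta^a\chi_a,\qquad \delta\chi_a=\bar\zeta^{\dot a}\partial_{a\dot a}\phi. \tag{2.2}$$

By a *twin* we mean a real, Poincaré-invariant Lagrangian
$$L=G^{\mu\nu}_{IJ}\partial_\mu\varphi^I\partial_\nu\varphi^J+B^\mu_I\partial_\mu\varphi^I+(A^\mu\nabla_\mu\chi+\text{c.c.})+V, \tag{2.3}$$
with coefficients smooth in $\varphi$ and polynomial in $\chi,\bar\chi$, which has two properties:

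1. It reduces to $g_{i\bar j}\partial^\mu\phi^i\partial_\mu\bar\phi^{\bar j}$ when the fermions vanish.
2. It has four supersymmetries that close on shell and agree with (2.2) up to terms with at least two more fermions.

The form (2.3) is our definition of "no higher derivatives". It gives field equations of second order in the scalars and first order in the fermions. The on-shell twins of [4] also have this form.

## 3. A bosonic twin for the Kähler σ-model

Let $\mathcal O(\varphi,\bar\chi)$ be a Lorentz scalar that is polynomial in $\bar\chi$, with smooth tensor coefficients and no terms of degree below four. Define a $(1,0)$ vector $\bar\rho_{\dot a}$ and a complex vector $\bar F$ by requiring, for all variations,
$$\delta\mathcal O=\Omega(\bar F,\delta\varphi)+\epsilon^{\dot a\dot b}\bar\rho_{\dot a}\cdot\nabla_\delta\bar\chi_{\dot b}. \tag{3.1}$$
Thus $\bar\rho$ is at least cubic in $\bar\chi$, and $\bar F$ is at least quartic. Put $\bar\psi=\bar\chi+\bar\rho$, and let $\psi=\chi+\rho$ and $F$ be the conjugate quantities. The *master equation* is
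$$H_{\dot a}\equiv\bar\chi^{\bar i}_{\dot a}\nabla_{\bar i}\mathcal O+\bar\rho^{\,i}_{\dot a}\nabla_i\mathcal O=0, \tag{3.2}$$
where $\nabla$ acts on the coefficients of $\mathcal O$. Its linear part is the condition of [5].

Write $A=(\bar i,\dot a)$, and let $\partial_A$ be the left derivative with respect to $\bar\chi^A$. With a commuting auxiliary field $p_a^A=p^{\bar i}_{a\dot a}$, our Lagrangian is
$$\begin{aligned}L_{\mathcal O}={}&\tfrac12\partial\phi*\partial\bar\phi-(\bar p-\partial\phi)*(p-\partial\bar\phi)+\Omega(\bar F,F)+\mathcal B+\bar{\mathcal B}\\&+\epsilon^{ab}\epsilon^{\dot a\dot b}\,\Omega\big(\nabla_{a\dot a}\psi_b+\tfrac14R(\psi_a,\bar\psi_{\dot a})\psi_b,\ \bar\psi_{\dot b}\big),\end{aligned}\tag{3.3}$$
where
$$\mathcal B=\tfrac12\epsilon^{ab}\big(\psi_a^I\psi_b^J\nabla_I\nabla_J+2\psi_a^Ip_b^A\nabla_I\partial_A+p_a^Ap_b^B\partial_A\partial_B\big)\mathcal O. \tag{3.4}$$
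The field $p$ is modeled on the auxiliary vector of a complex linear superfield $\Sigma$ [10], for which $\bar D\Sigma$ is chiral. The proof below does not use this.

The equation for $p$ is
$$\bar p_{a\dot a}+\nabla_a\bar\rho_{\dot a}=\partial_{a\dot a}\phi,\qquad \nabla_a\bar\rho_{\dot a}\equiv(\psi^I_a\nabla_I+p_a^A\partial_A)\bar\rho_{\dot a}. \tag{3.5}$$
This is linear and algebraic, and its matrix is the identity plus a nilpotent one. It therefore has a unique solution, polynomial in the fermions and affine in $\partial\varphi$. From now on $p$ denotes this solution. Then $L_{\mathcal O}$ has the form (2.3) and has property 1.

Our main result is the following.

> **(I)** *If $\mathcal O$ solves (3.2), then $L_{\mathcal O}$ is a twin in $d=2,3,4$. Its supersymmetry is*
> $$\delta_\zeta\varphi=\zeta^a\psi_a+\bar\zeta^{\dot a}\bar\psi_{\dot a},\qquad \nabla_{\delta_\zeta}\bar\chi_{\dot b}=\zeta^ap_{a\dot b}+\bar\zeta^{\dot a}\epsilon_{\dot a\dot b}\bar F^{0,1}. \tag{3.6}$$

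No expansion in a coupling is involved.

## 4. The supersymmetry of the twin

We build two superfields from the physical fields and show that their difference is the equation of motion of $L_{\mathcal O}$. Equation (3.2) is not assumed until the end.

### 4.1 The deformed chirality constraint

Let $X$ be an unconstrained $M$-valued superfield. It may be complex, but its lowest component is real, so functions of $X$ are finite Taylor series. We use chiral coordinates, in which $\bar D_{\dot a}=\partial/\partial\bar\theta^{\dot a}$.

The values of $(X,\bar DX,\bar\nabla^2X)$ at $\bar\theta=0$ are coordinates $(\varphi,\bar\psi,\bar F)$ on a finite-dimensional supermanifold $\mathcal T$. For the moment $\bar F$ and the two types $\bar\rho,\bar\chi$ of $\bar\psi$ are independent. The $\bar D_{\dot a}$ are vector fields on $\mathcal T$, and $\varpi=\bar D^2\Omega$ is a symplectic form:
$$\varpi(U,W)=\Omega(\bar\nabla^2U,W)+\epsilon^{\dot a\dot b}\Omega(\bar\nabla_{\dot a}U,\bar\nabla_{\dot b}W)+\Omega(U,\bar\nabla^2W). \tag{4.1}$$

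The vector field $N=\bar\theta^{\dot a}\bar D_{\dot a}$ assigns weights $0,1,2$ to the three coordinates, and weight 2 to $\varpi$. Hence $\varpi=d\Theta$, with
$$\Theta=\tfrac12\iota_N\varpi=\Omega(\bar F,d\varphi)+\tfrac12\epsilon^{\dot a\dot b}\Omega(\bar\psi_{\dot a},\nabla\bar\psi_{\dot b}).$$
The right side of (3.1) is $\Theta+\frac12d(\epsilon^{\dot a\dot b}\bar\rho_{\dot a}\cdot\bar\chi_{\dot b})$. So (3.1) defines a Lagrangian submanifold $\mathcal C\subset\mathcal T$, which is a graph over $(\varphi,\bar\chi)$.

Let $\vartheta$ be an imaginary local primitive of $\Omega$. Then $\bar D^2\vartheta$ is a primitive of $\varpi$, so locally
$$\bar D^2\vartheta=d\mathcal W\quad\text{on }\mathcal C. \tag{4.2}$$

The vector field $w=\bar\zeta^{\dot a}\bar D_{\dot a}$ preserves $\bar D^2\vartheta$. Therefore $h=\bar D^2\vartheta(wX)$ obeys $dh=-\iota_w\varpi$. Since $h$ has weight 3, we have $3h=\varpi(N,w)=2\Theta(w)$. Using $\bar\nabla_{\dot a}\bar\psi_{\dot b}=\epsilon_{\dot a\dot b}\bar F$ gives
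$$h=\Omega(\bar F,\bar\zeta^{\dot a}\bar\psi_{\dot a}),\qquad h|_{\mathcal C}=\bar\zeta^{\dot a}H_{\dot a}. \tag{4.3}$$
Thus the master equation implies that $\bar D$ is tangent to $\mathcal C$.

### 4.2 Two superfields

Given $(\varphi,\chi,\bar\chi)$, let $X_+$ be the superfield that takes values in $\mathcal C$ at $\bar\theta=0$ and has the components
$$X|=\varphi,\quad D_aX|=\psi_a,\quad\nabla^2X|=F,\quad (\bar D X)^{0,1}|=\bar\chi,\quad\nabla_a\bar\chi_{\dot a}|=p_{a\dot a},\quad\nabla^2\bar\chi_{\dot a}|=\beta_{\dot a}.$$
The spinor $\beta$ is fixed below. Let $X_-$ be the conjugate of $X_+$.

By construction the two superfields share $X|$, $DX|$, $\bar DX|$, $\nabla^2X|$ and $\bar\nabla^2X|$. Their mixed second components also agree, because (3.5) and its conjugate say that
$$\nabla_a\bar D_{\dot a}X_+|+\bar\nabla_{\dot a}D_aX_-|=\partial_{a\dot a}\varphi .$$
Hence $\Delta=X_+-X_-$ is at least cubic in $(\theta,\bar\theta)$. A product of two $\Delta$'s vanishes, even if one carries a spinor derivative, so $\Delta$ transforms as a tangent vector.

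Its components are $E=\nabla^2\bar\nabla^2\Delta|$, $E_{\dot a}=D^2\bar D_{\dot a}\Delta|$, and the conjugate of $E_{\dot a}$. Reordering the derivatives on $X_-$ with $\{\nabla_a,\bar\nabla_{\dot a}\}=\nabla_{a\dot a}+R(\psi_a,\bar\psi_{\dot a})$ gives
$$E_{\dot a}=\nabla^2\bar\psi_{\dot a}-\bar\nabla_{\dot a}F+\epsilon^{ab}\big(\nabla_{a\dot a}\psi_b+\tfrac12R(\psi_a,\bar\psi_{\dot a})\psi_b\big). \tag{4.4}$$
The first term is computed in $X_+$ and the second in $X_-$. The $(0,1)$ part of (4.4) is $\beta_{\dot a}$ plus terms independent of $\beta,\bar\beta$. We choose $\beta$ so that this part vanishes.

For a vector $Y$ along $X_-$, define
$$\mathcal E(Y)=D^2\bar D^2\Omega(\Delta,Y)|=\Omega(E,Y|)+\big[\epsilon^{\dot a\dot b}\Omega(E_{\dot a},\bar\nabla_{\dot b}Y|)+\text{c.c.}\big]. \tag{4.5}$$
For a variation $Y=\delta X_-$, this depends only on $\delta\varphi$, $\nabla_\delta\bar\chi$ and $\nabla_\delta\chi$, because $E_{\dot a}$ is of type $(1,0)$. It vanishes for all variations exactly when $\Delta=0$.

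### 4.3 The action

We now show that
$$\delta L_{\mathcal O}\simeq\mathcal E(\delta X_-). \tag{4.6}$$

For a field variation or a supertranslation $\delta$, expanding to first order in $\Delta$ gives the exact identity
$$\vartheta(\delta X_+)-\vartheta(\delta X_-)=\Omega(\Delta,\delta X_-)+\delta\,\vartheta(\Delta). \tag{4.7}$$
Apply $D^2\bar D^2$ and use (4.2). For field variations this gives $\mathcal E(\delta X_-)\simeq\delta L'$, with the locally defined Lagrangian
$$L'=\big(D^2\mathcal W+\text{c.c.}\big)\big|-D^2\bar D^2\vartheta(\Delta)\big| .$$
A Lagrangian polynomial in the fermions is determined, up to a total derivative, by its fermionic variation and its value at zero fermions. It suffices to compare these for $L'$ and $L_{\mathcal O}$.

*Fermionic variation.* Hold $\varphi$ fixed. The chain rule gives
$$D^2\mathcal O|=\mathcal B+\Omega(\bar F,F)+\epsilon^{\dot a\dot b}\bar\rho_{\dot a}\cdot\beta_{\dot b}.$$
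Apply $D^2$ to (3.1), using
$$\nabla^2\nabla_\delta\bar\chi|=\delta\beta+\tfrac12\epsilon^{ab}R(\psi_a,\delta\psi_b)\bar\chi .$$
The result is
$$\begin{aligned}\delta\mathcal B={}&\epsilon^{\dot a\dot b}\Omega(\nabla^2\bar\psi_{\dot a},\delta\bar\psi_{\dot b})+\epsilon^{ab}\Omega(\nabla_a\bar F,\delta\psi_b)-\Omega(\delta\bar F,F)\\&-\nabla\bar\rho*\delta p+\tfrac12\epsilon^{ab}\epsilon^{\dot a\dot b}\bar\rho_{\dot a}\cdot R(\psi_a,\delta\psi_b)\bar\chi_{\dot b}.\end{aligned}\tag{4.8}$$

Add the conjugate. The first two terms then reproduce the first two terms of (4.4) in (4.5). The third cancels $\delta\,\Omega(\bar F,F)$, and the $\delta p$ terms cancel by (3.5). The fermion kinetic term of (3.3) gives the third term of (4.4).

For the curvature terms, let $r_{IJKL}=\Omega(R(e_I,e_J)e_K,e_L)$. It is symmetric in $K,L$, and the Bianchi identity gives $r_{IJKL}-r_{ILKJ}=-r_{JLIK}$. Splitting $\epsilon^{\dot a\dot b}\bar\psi^J_{\dot a}\delta\bar\psi^L_{\dot b}$ into its symmetric and antisymmetric parts, we find
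$$\begin{aligned}&\tfrac14\epsilon^{ab}\epsilon^{\dot a\dot b}\,\delta\,\Omega\big(R(\psi_a,\bar\psi_{\dot a})\psi_b,\bar\psi_{\dot b}\big)\\&\quad=\tfrac12\epsilon^{ab}\epsilon^{\dot a\dot b}\Big[\Omega\big(R(\psi_a,\bar\psi_{\dot a})\psi_b,\delta\bar\psi_{\dot b}\big)-\rho_a\cdot R(\bar\psi_{\dot a},\delta\bar\psi_{\dot b})\chi_b\Big]+\text{c.c.}\end{aligned}$$
The first term supplies the last term of (4.4). The second cancels the conjugate of the last term of (4.8). The fermionic variations therefore agree.

*Zero fermions.* Since $\bar\rho$ and $\bar F$ are at least cubic, the superfields $X_\pm$ do not depend on $\mathcal O$ when the fermions vanish. So we may take $\mathcal O=0$. Then the holomorphic part $\Phi_+$ of $X_+$ is chiral, and $\bar D^2K_i(X_+)=0$. Moreover
$$\Omega(\Delta,\delta X_-)=\delta K(\Phi_+,\bar\Phi_-)-\big[K_i(X_+)\delta\Phi^i_++\text{c.c.}\big].$$
Under $D^2\bar D^2$ the bracket is a total derivative and the first term gives $\delta L_0$. This proves (4.6).

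### 4.4 Invariance and closure

Let $v=\zeta Q+\bar\zeta\bar Q$. In chiral coordinates $v=w+w'$, where
$$w'=\zeta^a\partial/\partial\theta^a-\bar\zeta^{\dot a}\theta^a\partial_{a\dot a}.$$
The part $w'$ acts only on the arguments $(y,\theta)$. It is therefore tangent to $\mathcal C$, and by (4.2) it contributes the total derivative $D^2(w'\mathcal W)|$ to $D^2\bar D^2\vartheta(vX_+)|$. The contribution of $w$ is given by (4.3).

The components of $vX_-$ that enter (4.5) are exactly (3.6). Hence (4.6) and (4.7) give
$$\delta_\zeta L_{\mathcal O}\simeq\mathcal E(vX_-)\simeq D^2(\bar\zeta^{\dot a}H_{\dot a})|+\text{c.c.} \tag{4.9}$$
This was derived in a chart. Both sides are globally defined and vanish at zero fermions, so rescaling the fermions expresses their difference as a global total derivative.

Now let $H=0$. The action is invariant by (4.9). Its solutions are the fields with $\Delta=0$, which are the real superfields that take values in $\mathcal C$ at $\bar\theta=0$. Since $\bar D$ is tangent to $\mathcal C$, this constraint holds for all $\bar\theta$. Supertranslations therefore act on the solutions, and they do so by (3.6). The supersymmetry algebra closes on shell, and (I) is proved.

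## 5. Examples and fermion zero-modes

There are only $2n$ variables $\bar\chi^A$, and this makes solutions of (3.2) easy to find. Let $f$ be any smooth section of $(\Lambda^{0,n}M)^{\otimes2}$, and set
$$\mathcal O=f\prod_{i=1}^n\bar\chi^{\bar i}_{\dot1}\bar\chi^{\bar i}_{\dot2},\qquad n\ge2. \tag{5.1}$$
Both terms of (3.2) have degree greater than $2n$, so both vanish. **Every Kähler manifold with $n\ge2$ therefore carries a family of twins labeled by an arbitrary smooth section.** This includes $\mathbb CP^n$ for $n\ge2$, and a pair of $O(3)$ models.

The quadratic term of (3.2) has degree at least seven. For $n\le3$, every Beasley–Witten operator of degree at least four is thus already an exact solution.

For any $n$, further solutions are obtained as follows. Take a Lorentz scalar $\xi(\varphi,\bar\chi)$ of degree at least two. The function $\bar D^2\xi$ on $\mathcal T$ is annihilated by $\bar D$, so its Hamiltonian flow preserves $\varpi$ and the function $h$ of (4.3).

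The generator of this flow raises the weight by at least two. Its exponential series therefore terminates on the standard graph $\bar\rho=\bar F=0$. The image is a Lorentz-invariant Lagrangian graph on which $h=0$. The form (3.1) is closed on it and has positive weight, so it has a global primitive $\mathcal O$. This solves (3.2), and its lowest term is, up to sign,
$$\tfrac12\epsilon^{\dot a\dot b}\bar\chi^{\bar i}_{\dot a}\bar\chi^{\bar j}_{\dot b}\nabla_{\bar i}\nabla_{\bar j}\xi .$$
In particular, for every $n\ge2$ there are twins with a nonzero quartic part $\mathcal O_4$.

If $\mathcal O_m$ is the part of lowest degree, then $L_{\mathcal O}-L_0$ begins with $\ell+\bar\ell$, where
$$\ell=\tfrac12\epsilon^{ab}\,\partial_{a\dot a}\bar\phi^{\bar i}\,\partial_{b\dot b}\bar\phi^{\bar j}\,\frac{\partial}{\partial\bar\chi^{\bar i}_{\dot a}}\frac{\partial}{\partial\bar\chi^{\bar j}_{\dot b}}\mathcal O_m. \tag{5.2}$$
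For $m=4$ this is the only new fermion bilinear, and it changes the Dirac operator on a general background.

On a holomorphic lump in $d=3$, however, $\partial_{a\dot a}\bar\phi$ is proportional to a single null vector $\kappa_a\tilde\kappa_{\dot a}$. Then (5.2) vanishes identically. The whole linearized Dirac operator, and with it every fermion zero-mode, is that of the standard model.

## 6. Non-equivalence of the twins

We call two Lagrangians equivalent if they agree up to a total derivative after a real, local, translation-invariant substitution $T$ that respects statistics. We allow any formal series in fermions and derivatives. We require only that $T$ act on constant bosonic fields as a diffeomorphism $\sigma$ of $M$, and that its derivative-free linear part $T_0$ be invertible at each point. It need not respect supersymmetry.

> **(II)** *Let $d=2,3,4$, and suppose $\mathcal O$ and $\mathcal O'$ have no terms of degree below $m$. If $L_{\mathcal O}$ and $L_{\mathcal O'}$ are equivalent, then $\sigma$ is an isometry and the tensor norms obey $|\mathcal O'_m|\circ\sigma=|\mathcal O_m|$.*

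In particular, no twin with $\mathcal O\neq0$ is equivalent to $L_0$. In the family (5.1), the function $|f|$ is an invariant up to isometries.

To prove this, expand in Kähler normal coordinates about a point and its image. The lowest quadratic terms show that $T_0$ preserves the free action. Hence $\sigma$ is an isometry, and $T_0$ acts unitarily on the polarizations of plane waves.

Let $Z$ count dimensions, with values $0,\frac12,1$ for $\varphi,\chi,\partial$. Then $ZL_0=2L_0$, while $\ell$ has $m$ fields and dimension $m/2+1$. Conjugating $Z$ by $T$ gives $Z+\delta'$, where $\delta'$ is a local field variation. It has no constant term, and its linear part strictly raises the dimension. From $L_{\mathcal O}\simeq L_{\mathcal O'}\circ T$ we get
$$(Z-2+\delta')L_{\mathcal O}\simeq\big[(Z-2)L_{\mathcal O'}\big]\circ T.$$
The terms with $m$ fields and dimension $m/2+1$ give
$$(m/2-1)\big[\ell+\bar\ell-(\ell'+\bar\ell')\circ T_0\big]\simeq-[\delta'L_0], \tag{6.1}$$
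where the right side is projected onto the same terms.

In normal coordinates every interaction in $L_0$ is at least quadratic in the unbarred fields. Free waves of $\bar\phi,\bar\chi$ with $\phi=\chi=0$ are therefore exact complex solutions of $L_0$. The right side of (6.1) contributes nothing to the amplitude of such waves. The same holds with bars exchanged.

Take null momenta $k_r=\lambda_r\tilde\lambda_r$ and barred target vectors $e_r$, with scalars on legs 1 and 2. Up to a constant, the amplitude of $\ell$ is
$$\langle12\rangle\,\omega(e_1\tilde\lambda_1,\dots,e_m\tilde\lambda_m), \tag{6.2}$$
where $\omega$ is the alternating form associated with $\mathcal O_m$, and $\langle12\rangle=\epsilon^{ab}\lambda_{1a}\lambda_{2b}$.

Put $m/2$ nonzero real momenta on each light ray of the $(x^0,x^3)$ plane, with legs 1 and 2 on different rays. Since $m\ge4$, they can sum to zero. The operator $\mathcal O_m$ has degree $m/2$ in each of $\bar\chi_{\dot1}$ and $\bar\chi_{\dot2}$. So the squared amplitude of $\ell+\bar\ell$, summed over all polarizations, is $c\,|\mathcal O_m|^2$, where $c>0$ depends only on $m$ and the momenta.

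By (6.1), these amplitudes are the all-barred and all-unbarred components of the amplitude of $(\ell'+\bar\ell')\circ T_0$. Unitarity of $T_0$ gives $|\mathcal O_m|\le|\mathcal O'_m|\circ\sigma$. Using $T^{-1}$ gives the opposite inequality, which proves (II).

## 7. All twins in 2+1 and 3+1 dimensions

> **(III)** *In $d=3,4$, every twin equals $L_{\mathcal O}$ for a unique solution of (3.2), up to a total derivative and a derivative-free redefinition $\chi\to\chi+O(\text{fermions}^3)$.*

For $n=1$ there is no nonzero $\mathcal O$, so the $O(3)$ model has a unique extension. For $n=2$ the twins are exactly (5.1).

### 7.1 Contact amplitudes

We use three facts about Lorentz-invariant vertices with constant coefficients and $m\ge4$ legs. Momenta are complex, and $\tilde\lambda=\lambda$ in $d=3$.

**(a)** *A vertex made of $\partial\varphi$ and undifferentiated fermions vanishes if its amplitude does. In $d=4$ we assume that two of its fermions have the same chirality.*

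In $d=4$, each fermion leg enters through only one of its two spinors. The unused spinors of two legs of equal chirality can be chosen to conserve momentum. In $d=3$, four or more generic null vectors obey a linear relation with nonzero coefficients. Rescaling the $\lambda_r$ then enforces momentum conservation, and the amplitude is homogeneous in each $\lambda_r$. In both cases the amplitude must vanish for unconstrained spinors, so the vertex is zero.

**(b)** *A vertex with $m$ fermions, one derivative and zero amplitude is a total derivative plus a multiple of the free Dirac equation.*

This is a case of the correspondence between operators and contact amplitudes [11,12]. Momentum conservation defines a reduced complete intersection in spinor space, so the amplitude equals $J\cdot\sum k_r$ with $J$ polynomial. Counting degrees and little-group weights shows that $J$ is multilinear. After $\partial\cdot J$ is subtracted, the contribution of the derivative on each leg vanishes separately. The derivative then occurs only in the Dirac operator.

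**(c)** *If a vertex of the form (2.3) obeys the linearized supersymmetry Ward identities, its amplitude is that of $\ell+\bar\ell$ for some $\mathcal O_m$.*

Fix $s$ barred and $m-s$ unbarred legs, and mark each scalar leg by a Grassmann variable $\eta_r$. Up to constant factors, the supercharges act on the amplitude $\mathcal A(\eta)$ as
$$q=\sum_{\rm barred}\lambda_r\eta_r+\sum_{\rm unbarred}\lambda_r\frac{\partial}{\partial\eta_r},\qquad \bar q=\sum_{\rm unbarred}\tilde\lambda_r\eta_r+\sum_{\rm barred}\tilde\lambda_r\frac{\partial}{\partial\eta_r}.$$
The part of $\mathcal A$ of highest degree is annihilated by the multiplication terms. At generic momenta these span $\min(s,2)+\min(m-s,2)$ independent linear forms, so its degree is at least that number. But (2.3) allows at most two scalars. Hence $s=0$ or $s=m$.

For $s=m$, the condition $q\mathcal A=0$ gives
$$\mathcal A=P\sum_{r<t}\langle rt\rangle\eta_r\eta_t .$$
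We claim that $P$ is multilinear in the $e_r\tilde\lambda_r$. In $d=4$, the component $\mathcal A_{12}$ contains undotted spinors only through $\lambda_1$ and $\lambda_2$, each linearly. Lorentz invariance then factors out $\langle12\rangle$. In $d=3$, the relation $\langle13\rangle\mathcal A_{12}=\langle12\rangle\mathcal A_{13}$ is homogeneous in each $\lambda_r$. It therefore holds identically, as in (a), and $\langle12\rangle$ divides $\mathcal A_{12}$.

Fermi statistics makes $P$ alternating, so $\mathcal A$ has the form (6.2). The case $s=0$ is conjugate.

### 7.2 The induction

Define the order of a term of (2.3) as its number of fermions plus its number of factors $\partial\varphi$. Let $L$ be a twin.

We first show that $L-L_0$ has order at least four. By property 2, the Dirac operator of the bilinear part of $L-L_0$ must annihilate the fermion variation (2.2), for arbitrary $\varphi$.

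- The terms linear in $\partial\varphi$ remove a mass term.
- The terms in $\Box\varphi$ remove a change of the kinetic term.
- A term of order three then gives $B_{IJK}\gamma^\mu\gamma^\nu\partial_\mu\varphi^K\partial_\nu\varphi^J=0$, or its two-component version in $d=4$. The symmetric and antisymmetric parts in $J,K$ must vanish separately, so $B=0$.

Now suppose, for some $m\ge4$, that
$$L\simeq L_{\mathcal O}+\Lambda,$$
where $\mathcal O$ has degree below $m$, its $H$ has no terms of degree below $m$, and $\Lambda$ has order at least $m$. We improve $m$ to $m+1$.

Expand about any point in normal coordinates. The two theories have no cubic vertices and have the same linearized supersymmetry. Their $m$-point tree amplitudes differ by the contact term $\Lambda_m$. The tree Ward identities [13] hold for $L$. For $L_{\mathcal O}$ they are violated by the contact amplitude of (4.9). Subtracting, we find that
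$$\delta^{\rm lin}_\zeta\Lambda_m+\big[D^2(\bar\zeta^{\dot a}H_{m,\dot a})+\text{c.c.}\big]\quad\text{has zero $m$-point amplitude.} \tag{7.1}$$

*If $m$ is odd,* then $\Lambda_m$ has one scalar leg, and the $\bar\zeta$ variation cannot create a $\bar\phi$. The $\bar\zeta$ part of (7.1) with two $\bar\phi$ legs therefore comes from $H_m$ alone. It has the form (6.2), so $H_m=0$ by (a). Then (c) and (a) give $\Lambda_m=0$.

*If $m$ is even,* then $H_m=0$, since $H$ is odd. By (c) there is an $\mathcal O_m$ such that $\Lambda_m-\ell-\bar\ell$ has zero amplitude. It depends linearly on the coefficients of $\Lambda_m$, so it is a smooth tensor. Adding it to $\mathcal O$ changes $H$ only in degrees above $m$.

The remaining $G$ and $V$ terms of order $m$ vanish by (a). For $m=4$, Lorentz invariance in $d=4$ gives the two fermions in $G$ equal chirality, as (a) requires. By (b), the remaining $A$ term is removed by an integration by parts and a redefinition $\chi\to\chi+O(\text{fermions}^{m-1})$. These operations produce only terms of the form (2.3) and of higher order, and they preserve properties 1 and 2.

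The order of a term cannot exceed $4n+2$, so the induction ends with $\Lambda=0$ and $H=0$.

For uniqueness, the allowed redefinitions leave tree amplitudes unchanged. Two different solutions give amplitudes that differ by (6.2), at the lowest degree in which the solutions differ. This proves (III).

## 8. Summary

We have raised the number of supercharges of bosonic twins without higher derivatives from two to four, and extended them to 3+1 dimensions.

1. Every solution of (3.2) gives the exact twin (3.3). Every Kähler target with $n\ge2$ has an infinite-dimensional family of inequivalent twins.
2. In $d=3,4$ these are all the twins of the form (2.3). Within this class, the non-existence asserted in [4] is true for the $O(3)$ model and false for every target with $n\ge2$.
3. On holomorphic lumps, the linearized Dirac operator is the same for all of them.

These results are classical, and the algebra closes on shell. We have not included a potential. We make no claim of completeness in $d=2$, where twisted F-terms are also available. An off-shell formulation for a general target, and the coupling to supergravity, remain open.

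## References

[1] B. Zumino, Phys. Lett. B 87 (1979) 203.

[2] L. Alvarez-Gaumé and D. Z. Freedman, Commun. Math. Phys. 80 (1981) 443.

[3] J. M. Queiruga, *Supersymmetric galileons and auxiliary fields in 2+1 dimensions*, arXiv:1612.04727.

[4] J. M. Queiruga and A. Wereszczynski, *Non-uniqueness of the supersymmetric extension of the O(3) σ-model*, arXiv:1703.07343.

[5] C. Beasley and E. Witten, *New instanton effects in supersymmetric QCD*, hep-th/0409149.

[6] C. Beasley and E. Witten, *New instanton effects in string theory*, hep-th/0512039.

[7] E. Witten, *Mirror manifolds and topological field theory*, hep-th/9112056.

[8] S. Barannikov and M. Kontsevich, Int. Math. Res. Not. 1998, no. 4, 201.

[9] U. Lindström, M. Roček, R. von Unge and M. Zabzine, Commun. Math. Phys. 269 (2007) 833.

[10] S. J. Gates and W. Siegel, Nucl. Phys. B 187 (1981) 389.

[11] B. Henning, X. Lu, T. Melia and H. Murayama, *Operator bases, S-matrices, and their partition functions*, arXiv:1706.08520.

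[12] B. Henning and T. Melia, Phys. Rev. D 100 (2019) 016015.

[13] M. T. Grisaru and H. N. Pendleton, Nucl. Phys. B 124 (1977) 81.
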